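\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheoremstyle{colon}{9pt}{9pt}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{pf}{\noindent{\bf Proof:} }{\ \rule{5pt}{5pt}\par\medskip}

\newcommand{\arrow}{\longrightarrow}
\newcommand{\C}{{\mathbb C}}
\newcommand{\db}{\overline\partial}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\renewcommand{\bar}{\overline}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\LARGE\bf Connectedness theorems\\[2mm] on hyperk\"ahler manifolds\\[4mm]}
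\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small \hspace{0.05\linewidth}
\begin{minipage}[t]{0.8\linewidth}
{\bf Abstract}\\
It is known (due to Fulton, Hansen and Deligne) that every
subvariety of a projective space satisfies a Lefschetz
theorem for $\pi_0$ and $\pi_1$. We prove such a theorem
for an arbitrary compact simple hyperk\"ahler manifold $M$
of dimension $2n$. Let $Y\subset M$ be a subvariety of
codimension $c$, and $f:V\to M$ a holomorphic map from a
compact connected K\"ahler manifold, with
$4c+\codim f(V)\leq n$. Then $f^{-1}(Y)$ is connected, and
its fundamental group surjects onto $\pi_1(V)$. No
positivity or smoothness is required of $Y$. This follows
from a more general statement, in which dimensions are
replaced by the ranks of the holomorphic symplectic form.
\end{minipage}
}

{\scriptsize
\tableofcontents
}

\section{Introduction}

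A compact hyperk\"ahler manifold of dimension $2n$ shares
several features with the projective space of dimension $n$.
The cohomology ring of its structure sheaf is the
cohomology ring of $\C P^n$, and any non-trivial fibration
on it is Lagrangian, with a base of dimension $n$
(\cite{Matsushita}).

Lagrangian fibrations have become the main tool in the
subject. In \cite{KV}, Kamenova and Verbitsky showed that a
given manifold with $b_2\geq 7$ carries finitely many of
them up to deformation, and used their density to prove
that the known hyperk\"ahler manifolds are not hyperbolic.
Most of the conjectures discussed there have since been settled.
The SYZ conjecture was proved in \cite{EM} and
\cite{OAI:SYZ}. Together with \cite{EFGMS}, it gives the
finiteness of deformation types with $b_2\geq 5$ in each
dimension. The preprints \cite{OAI:hyp} and \cite{OAI:base}
establish non-hyperbolicity in general, and identify the
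base of a projective Lagrangian fibration with $\C P^n$.

However, most hyperk\"ahler manifolds are not fibered, and
their subvarieties need not survive a deformation to a
fibered one. One may ask how much of the geometry of
$\C P^n$ is present on {\em every} hyperk\"ahler manifold.
This paper deals with one of the basic properties of
$\C P^n$, the connectedness theorem.

We prove that a subvariety $Y\subset M$ of small codimension
behaves like a linear section. Its preimage under any map
$V\arrow M$ with a large enough image is connected, and
carries the fundamental group of $V$
(Theorem \ref{codim}). What matters in the proof is the rank of
the holomorphic symplectic form $\Omega$, and the main result
(Theorem \ref{main}) is stated in these terms. For example,
if $f^*\Omega^4\neq 0$, then the preimage of {\em any}
divisor has a connected component which carries $\pi_1(V)$.
The same is true for the critical locus of a Lagrangian
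fibration. There are no restrictions on $b_2(M)$, and $M$
need not be projective.

The argument goes as follows. A power $\bar\Omega^r$ can be
represented in Dolbeault cohomology by a form supported
near $Y$. If the preimage of $Y$ splits into two parts,
on $V$ or on a covering of $V$, then this class splits
into two classes with zero product. By Hodge theory, their
conjugates are holomorphic forms, and the product of
these forms vanishes at every point. Linear algebra shows that
one of them is zero.

The results fall short of the picture for $\C P^n$ in
two respects, which are explained in Remarks \ref{sharp} and
\ref{twomaps}. They do not address the finiteness
conjecture for $b_2\leq 4$.

\subsection{Hyperk\"ahler manifolds}

\begin{definition}
In this paper, a {\bf hyperk\"ahler manifold} is a compact,
simply connected K\"ahler manifold $M$ such that
$H^{2,0}(M)$ is spanned by a holomorphic symplectic form
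$\Omega$. Such manifolds are also called {\bf simple}, or
{\bf irreducible}. We always write $\dim_\C M=2n$.
\end{definition}

\begin{theorem}\label{beauville}
(\cite[Proposition 3]{Beauville})
For $0\leq r\leq n$, the Dolbeault group $H^{0,2r}(M)$ is
one-dimensional and spanned by $\bar\Omega^r$.
\ \rule{5pt}{5pt}
\end{theorem}

\subsection{The symplectic rank of a subvariety}

By a {\bf subvariety} we mean a non-empty closed analytic
subset, possibly singular or reducible.

\begin{definition}
The {\bf half-rank} $s(Y)$ of a subvariety $Y\subset M$ is
the largest integer $s$ such that $\Omega^s$ does not
vanish identically on the smooth locus of $Y$.
\end{definition}

\begin{remark}\label{rank}
Restriction to a hyperplane lowers the rank of a 2-form by
at most 2. Therefore
\[ s(Y)\geq n-\codim Y \]
for any irreducible $Y$. For $\codim Y\leq n$, equality means
that $Y$ is coisotropic. At the other extreme, a symplectic submanifold
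of codimension $2r$ has $s(Y)=n-r$.
\end{remark}

\begin{definition}
A {\bf Fujiki variety} is a reduced, irreducible compact
complex space $V$ which admits a bimeromorphic holomorphic map
$\tilde V\arrow V$ from a compact K\"ahler manifold. We call
$\tilde V$ a {\bf K\"ahler resolution} of $V$.
\end{definition}

\begin{remark}\label{fujiki}
A reduced, irreducible compact complex space with a finite map
to a compact K\"ahler manifold is a Fujiki variety. Indeed, its
Hironaka resolution is projective over that manifold, hence K\"ahler.
This includes all irreducible projective varieties, and all irreducible
subvarieties of compact K\"ahler manifolds.
\end{remark}

\subsection{The classical connectedness theorem}

The following result is the model for ours. It is not used
in the proofs.

\begin{theorem}\label{classical}
(Fulton--Hansen, Deligne; see \cite{FH} and \cite[\S 4]{FL})
Let $V$ be a normal irreducible projective variety,
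$f:V\arrow\C P^n$ a morphism, and $Y\subset\C P^n$ an irreducible
subvariety with $\codim Y+\codim f(V)<n$. Then $f^{-1}(Y)$
is connected, and $\pi_1(f^{-1}(Y))\arrow\pi_1(V)$ is
surjective. \ \rule{5pt}{5pt}
\end{theorem}

\begin{remark}
Connectedness theorems were later obtained for homogeneous
spaces by Faltings (\cite{Faltings}) and for abelian varieties
by Debarre (\cite{Debarre}). Their proofs rely on a transitive
group action, whereas a hyperk\"ahler manifold has no non-zero
holomorphic vector fields.
\end{remark}

\begin{remark}
In hyperk\"ahler geometry, the closest earlier work is
Verbitsky's vanishing theorem \cite{V:qD}. It implies that
the line bundle of a non-zero effective divisor is partially
positive, and Lefschetz theorems are known under
assumptions of this kind (see \cite{Ottem}). This approach needs a line
bundle, and does not apply to an arbitrary subvariety of
higher codimension.
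\end{remark}

\begin{remark}
Two ideas used below are borrowed. The first is to study
the image of a fundamental group by lifting a neighbourhood
to the corresponding covering, and applying $L^2$-methods there.
It comes from Nori's weak Lefschetz theorem \cite{Nori}, in the
form given by Napier and Ramachandran \cite{NR}; see also
\cite{Gromov}. These Lefschetz theorems assume a positive
normal bundle, or a concave neighbourhood. The second is to
view $(0,2r)$-forms on a hyperk\"ahler manifold as analogues of
$(r,r)$-forms on a manifold of dimension $n$. It is due to
Verbitsky (\cite{V:qD}, \cite{V:positive}).
\end{remark}

\section{Holomorphic forms: preliminary results}

We use the following standard facts without further
comment. Let $(V,\omega)$ be a compact K\"ahler manifold
of dimension $d$. Each class in $H^{0,q}(V)$ is represented
by $\bar a$, for a unique holomorphic $q$-form $a$. In
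particular, if $\bar a$ is $\db$-exact, then $a=0$. Also,
for any $(2k,0)$-form $a$, the top degree form
$a\wedge\bar a\wedge\omega^{d-2k}$ is non-negative, and it is
positive wherever $a\neq 0$.

\subsection{Dolbeault classes supported near a subvariety}

\begin{proposition}\label{support}
Let $M$ be a hyperk\"ahler manifold, $1\leq r\leq n$, and
$Y\subset M$ a subvariety with $s(Y)\geq n-r$. Then for any
open $U\supset Y$ there exists a smooth $\db$-closed
$(0,2r)$-form on $M$ which has compact support in $U$ and is
$\db$-cohomologous to $\bar\Omega^r$.
\end{proposition}

\begin{pf}
We may replace $Y$ by an irreducible component on which
$\Omega^{n-r}\neq 0$. Let $k=\dim Y$; then $k\geq 2n-2r$.
Choose a K\"ahler form $\omega$ on $M$, and consider the
closed current
\[
S:=[Y]\wedge\Omega^{n-r}\wedge\omega^{k-2n+2r},
\]
where $[Y]$ is the current of integration. Since $[Y]$ has
bidegree $(2n-k,2n-k)$, the current $S$ has bidegree
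$(2n,2r)$. The holomorphic form $\Omega^n$ has no zeros.
Therefore $S=\Omega^n\wedge\delta$, where $\delta$ is a
$\db$-closed $(0,2r)$-current supported on $Y$. We have
\[
\int_M\Omega^n\wedge\delta\wedge\bar\Omega^{n-r}
=\int_Y\Omega^{n-r}\wedge\bar\Omega^{n-r}
\wedge\omega^{k-2n+2r}>0,
\]
so $\delta$ is not $\db$-exact. By Theorem \ref{beauville},
a constant multiple $\delta'$ of $\delta$ is cohomologous to
$\bar\Omega^r$.

Smooth forms and currents both give soft resolutions of
${\cal O}_U$, hence both compute $H^{2r}_c(U,{\cal O}_U)$.
Thus $\delta'$ differs from a smooth form with compact support
in $U$ by $\db$ of a current with compact support in $U$.
\end{pf}

\subsection{A lemma on exterior algebras}

\begin{lemma}\label{algebra}
Let $E$ be a finite-dimensional complex vector space, $r\geq 1$, and
$\sigma\in\Lambda^2E^*$ a form with $\sigma^{4r}\neq 0$.
Suppose that $a\in\Lambda^{2r}E^*$ satisfies
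\[ a\wedge(a-\sigma^r)=0. \]
Then $a=0$ or $a=\sigma^r$.
\end{lemma}

\begin{pf}
Write $E=E_0\oplus E_1$, where $E_0=\ker\sigma$. Then $E_1$
is symplectic of dimension $2m$, with $m\geq 4r$. For $i\leq m$,
multiplication by $\sigma^{m-i}$ is injective on $\Lambda^iE_1^*$,
by the linear hard Lefschetz theorem. Since
$\Lambda^*E^*=\Lambda^*E_0^*\otimes\Lambda^*E_1^*$, we find that
\begin{equation}\label{inj}
\sigma^{2r}\wedge\,\cdot\ \text{ is injective on }\Lambda^kE^*
\text{ for all } k\leq 2r.
\end{equation}

Put $u:=2a-\sigma^r$. The assumption reads $u^2=\sigma^{2r}$.
Let $D$ be a graded derivation of $\Lambda^*E^*$, of degree
$0$ or $-1$, such that $D\sigma=0$. Applying $D$, we get
$u\wedge Du=0$. Multiplying by $u$, we get
$\sigma^{2r}\wedge Du=0$. By \eqref{inj}, $Du=0$.

First take for $D$ the contraction $\iota_v$, with $v\in E_0$. This gives
$u\in\Lambda^{2r}E_1^*$. Next take $D\in\mathfrak{sp}(E_1)$.
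The $\mathfrak{sp}(E_1)$-invariants in $\Lambda^{2r}E_1^*$ are
the multiples of $\sigma^r$, hence $u=\lambda\sigma^r$.
Finally, $u^2=\sigma^{2r}\neq0$ gives $\lambda=\pm1$.
\end{pf}

\begin{corollary}\label{global}
Let $X$ be a connected complex manifold, $\sigma$ a
holomorphic 2-form with $\sigma^{4r}\not\equiv0$, and $a$ a
holomorphic $2r$-form with $a\wedge(a-\sigma^r)=0$. Then
$a=0$ or $a=\sigma^r$.
\end{corollary}

\begin{pf}
By Lemma \ref{algebra}, $X$ is the union of the zero sets
of $\sigma^{4r}$, $a$ and $a-\sigma^r$. A connected complex manifold
is not a union of three proper analytic subsets.
\end{pf}

\subsection{Harmonic forms on coverings}

Let $V$ be a compact K\"ahler manifold, and $p:\hat V\arrow V$
a connected unramified covering, possibly infinite and not
necessarily Galois. With the induced metric, $\hat V$ is a
complete K\"ahler manifold. Denote by ${\cal H}^q$ the space of
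$L^2$ harmonic $(0,q)$-forms on $\hat V$. Denote by ${\cal E}^q$
the $L^2$-closure of the space of forms $\db\beta$, where
$\beta$ is a smooth $(0,q-1)$-form with compact support.

\begin{theorem}\label{hodge}
(see \cite[Ch.~VIII, \S 3]{Demailly})
On a complete K\"ahler manifold, an $L^2$-form is harmonic
if and only if it is $\db$-closed and $\db^*$-closed. The
space of $\db$-closed $L^2$-forms of type $(0,q)$ is the orthogonal
direct sum ${\cal H}^q\oplus{\cal E}^q$. \ \rule{5pt}{5pt}
\end{theorem}

\begin{claim}\label{ltwo}
(i) The space ${\cal H}^q$ consists of the conjugates of the $L^2$
holomorphic $q$-forms. All its elements are bounded.

(ii) If $\eta$ is a bounded, smooth, $\db$-closed $(0,k)$-form
on $\hat V$, then $\eta\wedge{\cal E}^q\subset{\cal E}^{q+k}$.
\end{claim}

\begin{pf}
The Laplacian of a K\"ahler manifold commutes with
conjugation, and $\db^*$ vanishes on $(q,0)$-forms. Together with
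Theorem \ref{hodge}, this describes ${\cal H}^q$. Now choose
finitely many coordinate balls in $V$ such that the concentric balls
of half the radius cover $V$. On their lifts to $\hat V$, the mean value
inequality bounds a holomorphic form by its $L^2$-norm, with a
uniform constant. This proves (i). Part (ii) holds because
multiplication by $\eta$ is continuous in $L^2$, and
$\eta\wedge\db\beta=\pm\db(\eta\wedge\beta)$.
\end{pf}

The next proposition is the key step. To simplify the notation, we
use the same letter for a form and for its pullback to a covering.

\begin{proposition}\label{dichotomy}
Let $V$ be a compact connected K\"ahler manifold, $r\geq 1$, and $\sigma$
a holomorphic 2-form with $\sigma^{4r}\not\equiv0$. Let
$\theta$ be a smooth $(0,2r)$-form which is $\db$-cohomologous
to $\bar\sigma^r$. Suppose that on a connected covering
$p:\hat V\arrow V$ we have
\[ \theta=\theta'+\theta'', \]
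where $\theta'$ and $\theta''$ are smooth forms with disjoint supports,
and the support of $\theta'$ is compact. Then one of the following
holds.
\begin{itemize}
\item[(a)] $\theta'\in{\cal E}^{2r}$. When $p$ is finite,
this means that $\theta'$ is $\db$-exact.
\item[(b)] The covering $p$ is finite, and $\theta'$ is
$\db$-cohomologous to $\bar\sigma^r$ on $\hat V$.
\end{itemize}
\end{proposition}

\begin{pf}
Since the supports are disjoint, $\db\theta'=0$ and
$\theta'\wedge\theta''=0$. Write $\theta=\bar\sigma^r+\db\gamma$,
with $\gamma$ smooth. Then
\begin{equation}\label{idem}
\theta'\wedge(\theta'-\bar\sigma^r)
=\theta'\wedge(\theta-\bar\sigma^r)
=\db(\theta'\wedge\gamma)\in{\cal E}^{4r}.
\end{equation}
By Theorem \ref{hodge} and Claim \ref{ltwo} (i), there is a
bounded $L^2$ holomorphic $2r$-form $a$ on $\hat V$ with
$\bar a-\theta'\in{\cal E}^{2r}$. Forms of even degree
commute, hence
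\[
\bar a\wedge(\bar a-\bar\sigma^r)-\theta'\wedge(\theta'-\bar\sigma^r)
=(\bar a-\theta')\wedge(\bar a+\theta'-\bar\sigma^r).
\]
The last factor is smooth, bounded and $\db$-closed. By
Claim \ref{ltwo} (ii) and \eqref{idem}, we obtain
$\bar a\wedge(\bar a-\bar\sigma^r)\in{\cal E}^{4r}$.

On the other hand, $a\wedge(a-\sigma^r)$ is holomorphic. It
lies in $L^2$, being the product of an $L^2$-form and a bounded
form. Its conjugate therefore belongs to
${\cal H}^{4r}\cap{\cal E}^{4r}=0$. Corollary \ref{global} now gives
$a=0$ or $a=\sigma^r$.

If $a=0$, we have (a). If $a=\sigma^r$, then
$\int_{\hat V}|\sigma^r|^2=\deg p\cdot\int_V|\sigma^r|^2$ is
finite. Hence $p$ is finite and $\hat V$ is compact. The harmonic
part of $\theta'$ is $\bar\sigma^r$, and we have (b).
\end{pf}

\section{Main results}

\subsection{Connectedness and the fundamental group}

We first prove the theorem in terms of the half-rank, and
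then deduce the version with codimensions.

\begin{theorem}\label{main}
Let $M$ be a hyperk\"ahler manifold of dimension $2n$,
$Y\subset M$ a subvariety, and $f:V\arrow M$ a holomorphic map from
a normal Fujiki variety. Assume that, for some $r\geq1$,
\[ s(Y)\geq n-r\qquad\text{and}\qquad s(f(V))\geq 4r. \]
Then $f^{-1}(Y)$ has a connected component $W$ such that
\begin{itemize}
\item[(i)] the homomorphism $\pi_1(W)\arrow\pi_1(V)$ is surjective;
\item[(ii)] every other connected component $W'$ satisfies
$s(f(W'))<r$.
\end{itemize}
\end{theorem}

\begin{pf}
{\bf Step 1: reduction to a manifold.}
Let $\mu:\tilde V\arrow V$ be a K\"ahler resolution. Since
$V$ is normal, the fibers of $\mu$ are connected. Thus $\mu$ is
surjective on fundamental groups, and it gives a bijection between
the connected components of $(f\mu)^{-1}(Y)$ and those of
$f^{-1}(Y)$. We may therefore assume that $(V,\omega)$ is a
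compact K\"ahler manifold. Put $d=\dim V$ and $\sigma=f^*\Omega$.
The map $V\arrow f(V)$ is generically a submersion, so
$\sigma^{4r}\not\equiv0$. In particular, $d\geq 8r$.

\medskip

{\bf Step 2: the choice of $W$.}
Let $W_1,\dots,W_k$ be the connected components of
$f^{-1}(Y)$, where a priori $k$ could be zero. The pair
$(V,f^{-1}(Y))$ can be triangulated (\cite{Lojasiewicz}). Hence there are disjoint
open sets $N_i\supset W_i$, with $W_i$ a deformation retract of $N_i$.
The set
\[ U:=M\setminus f\Big(V\setminus\bigcup N_i\Big) \]
is an open neighbourhood of $Y$. Take the form given by
Proposition \ref{support} for this $U$, and let $\theta$ be
its pullback to $V$. Then $\theta$ is cohomologous to
$\bar\sigma^r$, and $\theta=\theta_1+\dots+\theta_k$, where
$\theta_i$ has compact support in $N_i$.

Apply Proposition \ref{dichotomy} to the trivial covering. It
shows that each class $[\theta_i]\in H^{0,2r}(V)$ is either $0$ or
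$[\bar\sigma^r]$. The sum of these classes is
$[\bar\sigma^r]\neq0$. Therefore $k\geq1$, and exactly one of them
is non-zero. After renumbering, we have
\begin{equation}\label{distinguished}
[\theta_1]=[\bar\sigma^r]\in H^{0,2r}(V).
\end{equation}
We set $W:=W_1$.

\medskip

{\bf Step 3: the other components.}
Let $Z$ be an irreducible component of $W_i$, with $i>1$, and
$\tilde Z\arrow Z$ a K\"ahler resolution. The pullback of
$\theta_1$ to $\tilde Z$ is zero. By \eqref{distinguished}, the
pullback of $\bar\sigma^r$ is $\db$-exact, hence zero. Thus
$\Omega^r$ vanishes on the smooth locus of $f(Z)$. This proves (ii).

\medskip

{\bf Step 4: the fundamental group.}
Let $p:\hat V\arrow V$ be the connected covering which corresponds
to the image of $\pi_1(W)=\pi_1(N_1)$ in $\pi_1(V)$. We need to show
that $\deg p=1$. By the lifting criterion, $p^{-1}(N_1)$ has a
connected component $\hat N$ which is mapped isomorphically onto
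$N_1$. Let $\theta'$ be equal to $p^*\theta_1$ on $\hat N$ and to zero
elsewhere, and put $\theta''=p^*\theta-\theta'$. These forms satisfy
the assumptions of Proposition \ref{dichotomy}.

The form $\beta:=\theta'\wedge\sigma^{2r}\wedge\omega^{d-4r}$
has type $(d,d-2r)$. It is smooth, $\db$-closed and compactly
supported. Hence the functional
$\eta\mapsto\int_{\hat V}\eta\wedge\beta$ is continuous in $L^2$
and vanishes on ${\cal E}^{2r}$. However, \eqref{distinguished} gives
\[
\int_{\hat V}\theta'\wedge\beta
=\int_V\theta_1^2\wedge\sigma^{2r}\wedge\omega^{d-4r}
=\int_V\bar\sigma^{2r}\wedge\sigma^{2r}\wedge\omega^{d-4r}>0.
\]
This excludes case (a). So $p$ is finite, and $\theta'$ is
cohomologous to $\bar\sigma^r$ on $\hat V$. Let
\begin{equation}\label{mass}
I:=\int_V\theta_1\wedge\sigma^r\wedge\omega^{d-2r}
=\int_V\bar\sigma^r\wedge\sigma^r\wedge\omega^{d-2r}>0.
\end{equation}
Then
\[
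I=\int_{\hat V}\theta'\wedge\sigma^r\wedge\omega^{d-2r}
=\int_{\hat V}\bar\sigma^r\wedge\sigma^r\wedge\omega^{d-2r}
=\deg p\cdot I.
\]
Therefore $\deg p=1$, which proves (i).
\end{pf}

\begin{theorem}\label{codim}
Let $M$ be a hyperk\"ahler manifold of dimension $2n$, and $c\geq 1$.
Let $Y\subset M$ be a subvariety all of whose irreducible components
have codimension at most $c$. Consider a holomorphic map
$f:V\arrow M$ from a reduced, irreducible compact complex space,
such that
\[ 4c+\codim f(V)\leq n. \]
Then $f^{-1}(Y)$ is non-empty and connected. If $V$ is a normal
Fujiki variety, then, in addition, $\pi_1(f^{-1}(Y))\arrow\pi_1(V)$
is surjective.
\end{theorem}

\begin{pf}
Put $c'=\codim f(V)$. By Remark \ref{rank}, we have
$s(Y)\geq n-c$ and $s(f(V))\geq n-c'\geq 4c$. These are the
inequalities of Theorem \ref{main} for $r=c$. It is thus enough to
prove that $f^{-1}(Y)$ is non-empty and connected.

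To do this, we may replace $V$ by its normalization. Using the Stein
factorization, we may also assume that $f$ is finite. Now $V$ is a
normal Fujiki variety (Remark \ref{fujiki}), and Theorem \ref{main}
applies to it. In particular, $f^{-1}(Y)$ is non-empty.

The set $f^{-1}(Y)$ is identified with the preimage in $V\times Y$ of
the diagonal of $M\times M$. The diagonal is locally given by $2n$
equations. Hence any irreducible component $Z$ of $f^{-1}(Y)$ has
$\dim Z\geq\dim V-c$. Since $f$ is finite, $\codim f(Z)\leq c+c'$,
and
\[ s(f(Z))\geq n-c-c'\geq 3c. \]
By Theorem \ref{main} (ii), every such $Z$ lies in $W$. Therefore
$f^{-1}(Y)=W$.
\end{pf}

Taking for $f$ an inclusion, we obtain a Lefschetz theorem for an
arbitrary pair of nested subvarieties.

\begin{corollary}
Let $Y\subset V\subset M$ be irreducible subvarieties, with
$V$ normal and $\codim_MY\leq n/5$. Then $\pi_1(Y)\arrow\pi_1(V)$ is
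surjective. \ \rule{5pt}{5pt}
\end{corollary}

\begin{remark}\label{sharp}
The bound in Theorem \ref{codim} is optimal up to the factor 4. Let
$S$ be an elliptic K3 surface, and $\pi:\Hilb^n(S)\arrow\C P^n$ the
induced Lagrangian fibration. For $1\leq c<n$, take a general linear
subspace $L\subset\C P^n$ of dimension $c$, and a general complete
intersection $Q$ of degree 2 and codimension $c$. The codimensions of
$V=\pi^{-1}(L)$ and $Y=\pi^{-1}(Q)$ add up to $n$, and $V\cap Y$ is a
union of two disjoint fibers. We do not know whether the condition
$c+\codim f(V)<n$ of Theorem \ref{classical} is sufficient.
\end{remark}

\begin{remark}
In this generality, the conclusion cannot be extended to $\pi_2$. Indeed,
blowing up a smooth point of $V$ outside $f^{-1}(Y)$ creates a 2-sphere whose
homology class does not come from $f^{-1}(Y)$. The irreducibility
of $M$ is also essential. If $C_1$, $C_2$ are curves on a K3 surface
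$S$ which meet in exactly two points, then the divisors
$C_i\times M\subset S\times M$ have a disconnected intersection,
however large $n$ is.
\end{remark}

\subsection{Branched coverings and Zariski open subsets}

The classical theorem has a version for complements of subvarieties.
We prove its analogue for finite coverings.

\begin{theorem}\label{branched}
In the situation of Theorem \ref{main}, assume that $V$ is a K\"ahler
manifold. Let $W$ be the component constructed in the proof, and $N$
any connected open neighbourhood of $W$.
\begin{itemize}
\item[(i)] Let $q:V'\arrow V$ be a finite surjective map, with $V'$
normal and irreducible. If $q$ has a holomorphic section over $N$,
then $q$ is an isomorphism.
\item[(ii)] For any subvariety $D\subsetneq V$, the image of
$\pi_1(N\setminus D)\arrow\pi_1(V\setminus D)$ is not contained in any
proper subgroup of finite index.
\end{itemize}
\end{theorem}

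\begin{pf}
We keep the notation of the proof of Theorem \ref{main}. Shrink $U$ so that
$f^{-1}(U)\cap N_1\subset N$, and apply Proposition \ref{support} again, with the
same current $\delta'$. The old and the new forms differ by $\db$ of a smooth form
with compact support in the original $U$. Hence the classes
$[\theta_i]$ do not change, and we may assume that $\theta_1$ is supported in $N$.

The image of the section is an analytic subset of full dimension in
$q^{-1}(N)$. Since $V'$ is normal, this image is open and closed in
$q^{-1}(N)$. Let $\tilde V'$ be a K\"ahler resolution of $V'$, and
$N'\subset\tilde V'$ the preimage of this image. Then $N'\arrow N$ is
proper and bimeromorphic. Let $\theta'$ be the pullback of
$\theta_1$ to $N'$, extended by zero. It is a smooth form, and its
support is disjoint from that of $\theta-\theta'$.

Apply Proposition \ref{dichotomy} to the trivial covering of
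$\tilde V'$. We find that $[\theta']$ is either $0$ or
$[\bar\sigma^r]$. Pulling back $\omega$ from $V$, we also have
\[ \int_{\tilde V'}\theta'\wedge\sigma^r\wedge\omega^{d-2r}=I>0, \]
with $I$ as in \eqref{mass}. Therefore $[\theta']=[\bar\sigma^r]$, and
the same integral equals $\deg q\cdot I$. Thus $q$ is finite of
degree one onto a manifold, so it is an isomorphism. This proves (i).

For (ii), consider a subgroup of finite index which contains the
image. It defines a finite connected covering of $V\setminus D$, with a
section over $N\setminus D$. By the Grauert--Remmert theorem
(\cite[Exp.~XII, Th\'eor\`eme 5.4]{SGA}), this covering extends to a finite map
$q:V'\arrow V$ with $V'$ normal and irreducible. The closure of the
section in $q^{-1}(N)$ is an irreducible component, finite and
bimeromorphic over the manifold $N$. Hence it is a section over $N$.
By (i), the index is one.
\end{pf}

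\begin{corollary}
Let $Y\subset M$ be an irreducible subvariety of codimension at most
$n/4$, $N$ a connected open neighbourhood of $Y$, and $D\subsetneq M$ a
subvariety. Then $\pi_1(N\setminus D)$ surjects onto every finite
quotient of $\pi_1(M\setminus D)$. \ \rule{5pt}{5pt}
\end{corollary}

\subsection{The critical locus of a Lagrangian fibration}

Theorem \ref{main} applies to maps whose image is small
compared to $M$. For $r=1$, it only requires that $f^*\Omega^4\neq0$.
This case covers all divisors and all symplectic subvarieties of
codimension two. It also covers the following example.

\begin{theorem}
Let $\pi:M\arrow B$ be a Lagrangian fibration with a smooth base, and
$C\subset M$ the set of its critical points. Let $f:V\arrow M$ be a
holomorphic map from a compact connected K\"ahler manifold, with
$f^*\Omega^4\not\equiv0$. Then $f^{-1}(C)$ has a connected component $W$
such that $\pi_1(W)\arrow\pi_1(V)$ is surjective. The images of all
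other components are isotropic.
\end{theorem}

\begin{pf}
By Theorem \ref{main}, it suffices to show that $C\neq\varnothing$ and $s(C)\geq n-1$.
If $C$ were empty, $TM$ would be an extension of $\pi^*TB$ by
$\pi^*T^*B$. All Chern numbers of $M$ would then vanish, whereas
$\chi({\cal O}_M)=n+1$. By \cite[Proposition 3.1]{HO}, the set of
critical values of $\pi$, being non-empty, is a hypersurface.

Let $Z$ be an irreducible component of $C$ with $\dim\pi(Z)=n-1$, and
$z\in Z$ a general point. Choose holomorphic functions
$t_1,\dots,t_{n-1}$ near $z$, pulled back from $B$, whose differentials are
independent on $T_zZ$. Their Hamiltonian vector fields $v_i$ are
tangent to the fibers. The flows of $v_i$ preserve $\pi$, hence they preserve $C$, and
$v_i\in T_zZ$. We have $\Omega(v_i,v_j)=0$, and the forms
$\Omega(v_i,\cdot)=dt_i$ are independent on $T_zZ$. Therefore
$\Omega$ has rank at least $2(n-1)$ on $T_zZ$.
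\end{pf}

\begin{remark}\label{twomaps}
For $\C P^n$, Fulton and Hansen prove more than Theorem
\ref{classical}. They allow the inclusion $Y\subset\C P^n$ to be
replaced by a second arbitrary map. A hyperk\"ahler version of that
statement would imply that irreducible subvarieties of small codimension
have no non-trivial connected finite unramified coverings. We have not been able to prove
it. Our argument needs the form of Proposition \ref{support} to be defined on
$M$ itself, so it only sees the image of the second map.
\end{remark}

{\small
\begin{thebibliography}{EFGMS}

\bibitem[Be]{Beauville}
A. Beauville, {\em Vari\'et\'es K\"ahleriennes dont la premi\`ere
classe de Chern est nulle}, J. Differential Geom. {\bf 18} (1983),
755--782.

\bibitem[Deb]{Debarre}
O. Debarre, {\em Fulton--Hansen and Barth--Lefschetz theorems for
subvarieties of abelian varieties}, J. Reine Angew. Math. {\bf 467}
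(1995), 187--197.

\bibitem[Dem]{Demailly}
J.-P. Demailly, {\em Complex analytic and differential geometry},
online book, 2012.

\bibitem[EFGMS]{EFGMS}
P. Engel, S. Filipazzi, F. Greer, M. Mauri, R. Svaldi,
{\em Boundedness of some fibered K-trivial varieties},
arXiv:2507.00973.

\bibitem[EM]{EM}
P. Engel, M. Mauri, {\em Hyperk\"ahler SYZ conjecture},
arXiv:2610.12277.

\bibitem[Fa]{Faltings}
G. Faltings, {\em Formale Geometrie und homogene R\"aume},
Invent. Math. {\bf 64} (1981), 123--165.

\bibitem[FH]{FH}
W. Fulton, J. Hansen, {\em A connectedness theorem for projective
varieties, with applications to intersections and singularities of
mappings}, Ann. of Math. {\bf 110} (1979), 159--166.

\bibitem[FL]{FL}
W. Fulton, R. Lazarsfeld, {\em Connectivity and its applications in
algebraic geometry}, Lecture Notes in Math. {\bf 862}, Springer, 1981,
26--92.

\bibitem[Gr]{Gromov}
M. Gromov, {\em K\"ahler hyperbolicity and $L_2$-Hodge theory},
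J. Differential Geom. {\bf 33} (1991), 263--292.

\bibitem[HO]{HO}
J.-M. Hwang, K. Oguiso, {\em Characteristic foliation on the
discriminant hypersurface of a holomorphic Lagrangian fibration},
Amer. J. Math. {\bf 131} (2009), 981--1007.

\bibitem[KV]{KV}
L. Kamenova, M. Verbitsky, {\em Families of Lagrangian fibrations on
hyperk\"ahler manifolds}, Adv. Math. {\bf 260} (2014), 401--413.

\bibitem[\L o]{Lojasiewicz}
S. \L ojasiewicz, {\em Triangulation of semi-analytic sets},
Ann. Scuola Norm. Sup. Pisa {\bf 18} (1964), 449--474.

\bibitem[Ma]{Matsushita}
D. Matsushita, {\em On fibre space structures of a projective
irreducible symplectic manifold}, Topology {\bf 38} (1999), 79--83;
Addendum, Topology {\bf 40} (2001), 431--432.

\bibitem[NR]{NR}
T. Napier, M. Ramachandran, {\em The $L^2$ $\db$-method, weak
Lefschetz theorems, and the topology of K\"ahler manifolds},
J. Amer. Math. Soc. {\bf 11} (1998), 375--396.

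\bibitem[No]{Nori}
M. Nori, {\em Zariski's conjecture and related problems},
Ann. Sci. \'Ecole Norm. Sup. {\bf 16} (1983), 305--344.

\bibitem[OA1]{OAI:SYZ}
OpenAI, {\em The strong hyperk\"ahler SYZ conjecture}, preprint,
September 2026, github.com/openai/math.

\bibitem[OA2]{OAI:hyp}
OpenAI, {\em Canonical ampleness of compact hyperbolic K\"ahler
manifolds}, preprint, September 2026, github.com/openai/math.

\bibitem[OA3]{OAI:base}
OpenAI, {\em Projective-space bases of Lagrangian fibrations},
preprint, September 2026, github.com/openai/math.

\bibitem[Ot]{Ottem}
J. C. Ottem, {\em Ample subvarieties and $q$-ample line bundles},
Adv. Math. {\bf 229} (2012), 2868--2887.

\bibitem[SGA1]{SGA}
A. Grothendieck, {\em Rev\^etements \'etales et groupe fondamental},
Lecture Notes in Math. {\bf 224}, Springer, 1971.

\bibitem[V1]{V:qD}
M. Verbitsky, {\em Quaternionic Dolbeault complex and vanishing
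theorems on hyperk\"ahler manifolds}, arXiv:math/0604303.

\bibitem[V2]{V:positive}
M. Verbitsky, {\em Positive forms on hyperk\"ahler manifolds},
arXiv:0801.1899.

\end{thebibliography}
}

\end{document}
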